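\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Free Boundaries Through the Vertex]{Free Boundaries Through the Vertex of a Cone with Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one phase problem on $n$ dimensional cones with nonnegative Ricci curvature. For $n=2$ it is known that minimizing free boundaries miss the vertex unless the cone is the plane. We prove that for every $n\geq3$, every such cone whose density exceeds a constant $\vartheta_n<1$ carries a minimizer whose free boundary contains the vertex. No symmetry is assumed, and the cone may be polyhedral. The threshold $\vartheta_n$ decays exponentially in $n$. For convex cones it suffices that the volume radius of the link be at least $C\sqrt{\log n/n}$, which is optimal up to the logarithm.
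\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of whether a free boundary can pass through a conical singularity of the ambient space in dimensions above two. We work with nonnegative minimizers of
\begin{equation}\label{e:J}
J(u,D)=\int_D|\nabla u|^2+\chi_{\{u>0\}},
\end{equation}
which solve, in a weak sense,
\begin{alignat*}{2}
\Delta u&=0&&\quad\text{in }\{u>0\}\cap D,\\
|\nabla u|&=1&&\quad\text{on }\partial\{u>0\}\cap D.
\end{alignat*}
The Euclidean theory goes back to Alt and Caffarelli \cite{AC} and is presented in the book \cite{V}. Blow-ups are 1-homogeneous \cite{We}. They are half plane solutions for $n\leq4$ \cite{CJK,JS}, and for $n\leq6$ by the recent preprint \cite{O}, while a singular one exists for $n=7$ \cite{DJ}.

Allen and Chang Lara \cite{ACL} began the study of \eqref{e:J} on singular spaces. They proved that on a two dimensional cone with total angle less than $2\pi$ the free boundary never contains the vertex, however small the angle defect may be. They proposed higher dimensional cones as an open direction. Chan, Zhang and Zhu \cite{CZZ} later developed a regularity theory in noncollapsed spaces with a lower Ricci bound, where the local models are homogeneous minimizers on cones with nonnegative Ricci curvature. It is therefore a basic problem to decide which of these cones carry such a minimizer. Cones that split off a line do. Wang \cite{Wa} showed that the cones over nontrivial free quotients of $S^3$ do not.

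The corresponding question for minimal surfaces was answered by Morgan for circular cones; see also \cite{DJX}.

\begin{proposition}[\cite{M}]
In the cone over a round $(n-1)$-sphere of radius $\delta<1$, the cone over an equator is area minimizing if and only if $n\geq4$ and $\delta^2\geq4(n-2)/(n-1)^2$.
\end{proposition}

For \eqref{e:J}, Allen \cite{A} showed that a minimizing free boundary passes through the vertex of a three dimensional circular cone if $\delta$ is close to $1$, and observed that his method applies to circular cones of higher dimension. An explicit range of $\delta$ was obtained with computer assistance in \cite{ABGZ}. These proofs begin with a solution of an ordinary differential equation and construct barriers around it. On a cone without symmetries there is no explicit candidate, and on a polyhedral cone there is no smooth perturbation theory.

Let $Y$ be a closed connected Riemannian manifold of dimension $n-1$ with $\Ric_Y\geq n-2$, or a noncollapsed Gromov--Hausdorff limit of such manifolds. We call the metric cone $\cC$ over $Y$ a \emph{cone with nonnegative Ricci curvature}. Its \emph{density} is
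\[
\vartheta(\cC)=\frac{\vol(Y)}{\vol(S^{n-1})}\in(0,1].
\]
For $n\geq20$ we put
\begin{equation}\label{e:bn}
b_n=8n\,\sin^{n-1}\Big(\frac\pi4+\frac{\pi}{\sqrt{n-1}}+\frac1n\Big)=\Big(\frac1{\sqrt2}+o(1)\Big)^n.
\end{equation}
Our main result shows that the rigidity found in \cite{ACL} belongs to dimension two alone.

\begin{theorem}\label{t:main}
For every $n\geq3$ there is $\vartheta_n<1$ such that every $n$ dimensional cone with nonnegative Ricci curvature and density greater than $\vartheta_n$ carries a nonzero 1-homogeneous minimizer $u$ of \eqref{e:J}. In particular the vertex belongs to $\partial\{u>0\}$. For $n\geq80$ one can take $\vartheta_n=b_n$.
\end{theorem}

By a \emph{convex cone} we mean the boundary of a closed convex conical set $K\subsetneq\R^{n+1}$ with nonempty interior. Circular cones are examples, and so is the surface of a convex polytope near a vertex. In this class a much smaller density is enough.

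\begin{theorem}\label{t:convex}
There is an absolute constant $C$ such that every convex cone of dimension $n\geq3$ with
\[
\vartheta(\cC)^{1/(n-1)}>C\sqrt{\frac{\log n}{n}}
\]
carries a nonzero 1-homogeneous minimizer of \eqref{e:J}.
\end{theorem}

The right hand side cannot be replaced by $1/\sqrt n$, even for circular cones (Remark \ref{r:sharp}). Thus, up to the logarithm, circular cones have the largest threshold among all convex cones.

The construction respects symmetries, so it also has a Euclidean consequence.

\begin{corollary}\label{c:groups}
Let $n\geq80$ and let $G\subset O(n)$ be a finite group of order at most $1/b_n$. For large $n$ this includes every group of order at most $1.4^n$. Then there is a nonzero $G$-invariant 1-homogeneous minimizer of \eqref{e:J} in $\R^n$. It is singular if $G$ fixes no nonzero vector, and it is not a cylinder if $G$ is irreducible.
\end{corollary}

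The singular minimizers in \cite{DJ,FTW,CV} come from ordinary differential equations. Corollary \ref{c:groups} produces singular minimizers by a purely variational argument.

The minimizer in all three statements is the cone over a Faber--Krahn extremal: its positivity set in $Y$ has the least volume among sets with first Dirichlet eigenvalue $n-1$. Its minimality follows from two observations. First, the energy of a competitor on $\cC$ dominates an average of energies of functions on $Y$, each of which differs from the candidate only in one member of a given cover (Lemma \ref{l:slice}). This is a nonlinear counterpart of the IMS localization formula \cite{CFKS}, with slanted cross sections of the cone in place of cutoffs. Second, positive curvature allows any change of volume made in that member to be undone elsewhere at no cost, after which the Faber--Krahn property applies (Lemma \ref{l:exchange}). The use of two disjoint regions is in the spirit of min-max theory \cite{P}. Positive curvature repels the free boundary from the vertex when $n=2$, but here it is the source of minimality.

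We leave the following questions open.
\begin{enumerate}
\item The best value of $\vartheta_n$. In low dimensions our constant comes from a compactness argument. In high dimensions we do not know whether Theorem \ref{t:convex} holds for all cones with nonnegative Ricci curvature.
\item The analogue of Theorem \ref{t:main} for area minimizing hypersurfaces when $n\geq4$. We use that the Lagrange multiplier of the Faber--Krahn problem can be removed by multiplying $u$ by a constant. The isoperimetric problem has no such scaling.
\end{enumerate}

Section \ref{s:prelim} introduces the candidate and its properties, with the construction postponed to the appendix. Section \ref{s:large} contains the two main lemmas, a general criterion for minimality, and the results for large $n$. Section \ref{s:near} treats densities close to one in every dimension $n\geq3$ and completes the proof of Theorem \ref{t:main}.

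\section{Preliminaries}\label{s:prelim}

Throughout, $n\geq3$ and $m=n-1$. The metric of $\cC$ is $dr^2+r^2g_Y$, and $\cC_R=\{r<R\}$. A function $u\geq0$ in $H^1_{loc}(\cC)$ is a \emph{minimizer} if $J(u,\cC_R)\leq J(w,\cC_R)$ for all $R$ and all $w\geq0$ with $w-u\in H^1_0(\cC_R)$. We extend such a $w$ by $u$ outside $\cC_R$.

Multiplying the measure by a constant does not change the minimizers. We therefore normalize the measure of $Y$, and that of $S^m$, to have total mass one. It is denoted by $|\cdot|$.

\subsection{Reduction to smooth links}\label{ss:smooth}

Our cones are noncollapsed $RCD(0,n)$ spaces \cite{K}. Noncollapsed convergence of links implies convergence of their volume measures \cite{CC}, and hence pointed measured Gromov--Hausdorff convergence of the cones. We use the following case of \cite[Theorems 1.4 and 7.1]{CZZ}.

\begin{theorem}[\cite{CZZ}]\label{t:compact}
Minimizers of $J$ in $\cC_R$ are locally Lipschitz. If $Y_k\to Y$ without collapse and $w_k$ are uniformly bounded minimizers in the balls of radius $R$ of the cones over $Y_k$, then a subsequence converges locally uniformly to a function that minimizes $J$ in $\cC_{R'}$ for every $R'<R$.
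\end{theorem}

The link of a convex cone is a noncollapsed limit of smooth convex hypersurfaces of $S^n$, which have sectional curvature at least $1$. On smooth links our minimizers $u=r\ph$ will satisfy
\[
|\nabla u|\leq1,\qquad \int_Y|\nabla\ph|^2=m\int_Y\ph^2,\qquad |\{\ph>0\}|\geq\tfrac12.
\]
Comparing $u$ with $(2r-1)^+u$ in $\cC_1$ then gives $\int_Y\ph^2\geq c(n)>0$, so their limits are nonzero. It is therefore enough to prove Theorems \ref{t:main} and \ref{t:convex} for smooth links.

From now on $Y$ is smooth with $\Ric_Y\geq m-1$, and $G$ is a finite group of isometries of $Y$. The group is trivial in all applications except Corollary \ref{c:groups}.

\subsection{Minimization problem on the link}

Let $\cA$ be the set of nonnegative $G$-invariant functions in $H^1(Y)$. Define
\[
q(v)=\int_Y|\nabla v|^2-mv^2,\qquad W(v)=q(v)+|\{v>0\}|,
\]
and write $q(\cdot,\cdot)$ for the associated bilinear form. Up to a constant factor, $W(v)$ is the Weiss energy \cite{We} of $rv$. Let
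\[
\Theta=\inf\big\{|\{v>0\}|:\ v\in\cA,\ q(v)<0\big\}.
\]
The Faber--Krahn inequality of B\'erard and Meyer \cite{BM} says that the first Dirichlet eigenvalue of a subset of $Y$ is at least that of a cap in $S^m$ with the same normalized measure. A hemisphere has eigenvalue $m$, so $\Theta\geq1/2$. Since finite sets have zero capacity, $\Theta<1$. Moreover,
\begin{equation}\label{e:FK}
v\in\cA,\quad|\{v>0\}|\leq\Theta\quad\Longrightarrow\quad q(v)\geq0.
\end{equation}
Indeed, if $q(v)<0$ then $q((v-t)^+)<0$ for small $t>0$. The set $\{0<v\leq t\}$ has positive measure because $\min(v,t)$ is not constant. Hence $(v-t)^+$ contradicts the definition of $\Theta$.

The next proposition provides the candidate, together with an extension $z$ that plays the role of minus the distance to the free boundary in the zero phase.

\begin{proposition}\label{p:candidate}
There is a $G$-invariant 1-Lipschitz function $z$ on $Y$ such that $\ph=z^+$ and $\Omega=\{z>0\}$ satisfy:
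\begin{enumerate}
\item $|\Omega|=\Theta$ and $|\{z=0\}|=0$;
\item $\Delta\ph+m\ph=0$ and $|\nabla\ph|^2+\ph^2\leq1$ in $\Omega$;
\item $\Delta\ph+m\ph\geq0$ and $\Delta z+m\ph\geq0$ in $Y$, in the sense of distributions;
\item $|\nabla z|=1$ almost everywhere in $Y\setminus\Omega$.
\end{enumerate}
\end{proposition}

Faber--Krahn minimizers in manifolds are studied in \cite{LS}. The proof in the appendix is independent of that work and uses no regularity of the free boundary. We fix $z,\ph,\Omega$ as above and set
\[
u(r,y)=r\ph(y).
\]
By (2), $|\nabla u|\leq1$ and $q(\ph,h)=0$ for every Lipschitz $h$ that vanishes outside $\Omega$. In particular $q(\ph)=0$ and $W(\ph)=\Theta$.

\subsection{Further properties of the candidate}

Testing $\Delta z+m\ph\geq0$ with $\min(t,(z+t)^+)$ gives
\begin{equation}\label{e:flux}
|\{-t<z<0\}|\leq mt\int_Y\ph\qquad\text{for }t>0.
\end{equation}

Given a $G$-invariant Lipschitz function $\zeta\geq0$ and $t\in\R$, let
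\[
\ph_t=(z+t\zeta)^+,\qquad\Omega_t=\{\ph_t>0\}.
\]
The map $t\mapsto\ph_t$ is continuous in $H^1(Y)$. The function $t\mapsto|\Omega_t|$ is nondecreasing and left continuous.

\begin{lemma}\label{l:deform}
For every $t\in\R$,
\[
W(\ph_t)-W(\ph)\leq t^2\Big(\int_{\Omega_t}|\nabla\zeta|^2-m\int_{\Omega\cap\Omega_t}\zeta^2\Big).
\]
\end{lemma}

\begin{proof}
Let $h=\ph_t-\ph$, so that $h=t\zeta$ in $\Omega\cap\Omega_t$.

If $t\leq0$, then $h$ vanishes outside $\Omega$ and equals $-\ph$ in $\Omega\setminus\Omega_t$. Thus $q(\ph,h)=0$ and
\[
W(\ph_t)-W(\ph)=t^2\int_{\Omega_t}|\nabla\zeta|^2+\int_{\Omega\setminus\Omega_t}\big(|\nabla\ph|^2-1\big)-m\int_Yh^2.
\]
The middle term is nonpositive.

If $t>0$, then $h\geq0$. With $S=\Omega_t\setminus\Omega$, the inequality $\Delta z+m\ph\geq0$ gives $q(\ph,h)\leq-\int_S\nabla z\cdot\nabla h$. Since $|\nabla z|=1$ in $S$,
\begin{align*}
W(\ph_t)-W(\ph)&=q(h)+2q(\ph,h)+|S|\\
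&\leq t^2\int_\Omega|\nabla\zeta|^2+\int_S|\nabla h-\nabla z|^2-m\int_Yh^2.
\end{align*}
It remains to note that $h-z=t\zeta$ in $S$.
\end{proof}

\section{The vertex and the free boundary: Case of large $n$}\label{s:large}

The results of the first three subsections hold for every $n\geq3$. They reduce the minimality of $u$ to the existence of a suitable cover of $Y$.

\begin{definition}
Open sets $U_1,\dots,U_N\subset Y$ form a \emph{$\Lambda$-cover} if there are Lipschitz functions $g_j\geq0$, vanishing outside $U_j$, such that $\sum g_j^2>0$ everywhere and $\sum|\nabla g_j|^2\leq\Lambda\sum g_j^2$ almost everywhere.
\end{definition}

In that case the functions $\psi_j=g_j(\sum_ig_i^2)^{-1/2}$ satisfy
\begin{equation}\label{e:partition}
\sum_j\psi_j^2=1,\qquad\sum_j|\nabla\psi_j|^2\leq\Lambda.
\end{equation}
The saturated sets $GU_j$ also form a $\Lambda$-cover, with the invariant functions $(\sum_{\gamma\in G}g_j^2\circ\gamma)^{1/2}$. So when the $U_j$ are $G$-invariant we may take the $\psi_j$ to be $G$-invariant.

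\subsection{Reduction to a local problem on the link}

Let $w\geq0$ with $w-u\in H^1_0(\cC_R)$, and write $w(r,y)=r\,\omega(\log r,y)$. For $\sigma\in\R$ define the slanted slices
\[
v_{j,\sigma}(y)=\omega\big(\sigma+\beta_j(y),y\big),\qquad\beta_j=-\frac2n\log\psi_j,
\]
with $v_{j,\sigma}=\ph$ where $\psi_j=0$. Since $\omega(s,\cdot)=\ph$ for $s\geq\log R$, we have $v_{j,\sigma}=\ph$ wherever $\psi_j\leq(e^\sigma/R)^{n/2}$, and in particular outside $U_j$. The map $(\sigma,y)\mapsto(\sigma+\beta_j(y),y)$ is locally bi-Lipschitz on $\R\times\{\psi_j>0\}$. Hence $v_{j,\sigma}\in H^1(Y)$ for almost every $\sigma$.

\begin{lemma}[Slicing]\label{l:slice}
If \eqref{e:partition} holds with $\Lambda\leq n^2/4$, then
\begin{align*}
J(w,\cC_R)-J(u,\cC_R)\geq{}&\sum_j\int_\R e^{n\sigma}\big(W(v_{j,\sigma})-W(\ph)\big)\,d\sigma\\
&+\Big(\frac{n^2}4-\Lambda\Big)\int_{\cC}\frac{(w-u)^2}{r^2}.
\end{align*}
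\end{lemma}

\begin{proof}
By Hardy's inequality $w/r\in L^2(\cC_R)$. So $\omega$, $\omega_s$ and $\nabla_Y\omega$ are square integrable on $\{s<\log R\}$ with the weight $e^{ns}$, and all the integrals below converge absolutely. Put
\[
E=\big(|\nabla_Y\omega|^2-m\omega^2+\chi_{\{\omega>0\}}\big)-\big(|\nabla\ph|^2-m\ph^2+\chi_{\{\ph>0\}}\big).
\]
We have $|\nabla w|^2=(\omega+\omega_s)^2+|\nabla_Y\omega|^2$. Integrating $2\omega\omega_s=\partial_s(\omega^2-\ph^2)$ by parts gives
\begin{equation}\label{e:log}
J(w,\cC_R)-J(u,\cC_R)=\iint_{\R\times Y}e^{ns}\big(\omega_s^2+E\big).
\end{equation}

For the slices, $\nabla v_{j,\sigma}=\nabla_Y\omega+\omega_s\nabla\beta_j$. The substitution $s=\sigma+\beta_j(y)$ turns $e^{n\sigma}$ into $e^{ns}\psi_j^2$, and $\psi_j\nabla\beta_j=-\frac2n\nabla\psi_j$. Therefore
\begin{multline*}
\int_\R e^{n\sigma}\big(W(v_{j,\sigma})-W(\ph)\big)\,d\sigma\\
=\iint_{\R\times Y}e^{ns}\Big(\psi_j^2E-\frac4n\,\omega_s\,\psi_j\nabla\psi_j\cdot\nabla_Y\omega+\frac4{n^2}|\nabla\psi_j|^2\omega_s^2\Big).
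\end{multline*}
When we sum over $j$ the middle terms cancel, because $\sum\psi_j\nabla\psi_j=0$. Subtracting the sum from \eqref{e:log} leaves
\[
\iint e^{ns}\Big(1-\frac4{n^2}\sum_j|\nabla\psi_j|^2\Big)\omega_s^2\geq\Big(1-\frac{4\Lambda}{n^2}\Big)\iint e^{ns}\omega_s^2.
\]
We conclude with the one dimensional Hardy inequality $\int e^{ns}\omega_s^2\,ds\geq\frac{n^2}4\int e^{ns}(\omega-\ph)^2\,ds$.
\end{proof}

\subsection{Exchange of volume}

In view of Lemma \ref{l:slice}, we want to show that $\ph$ minimizes $W$ inside each $U_j$. By \eqref{e:FK} it does so among competitors whose positivity set has measure $\Theta$. The next lemma removes this constraint.

\begin{lemma}\label{l:exchange}
Let $\zeta$ and $\ph_t$ be as in Lemma \ref{l:deform}, and suppose that $W(\ph_t)\leq W(\ph)$ for $t_-<t\leq t_+$. Let $v\in\cA$ agree with $\ph$ on $\{\zeta>0\}$, and put $\nu=|\{v>0\}|-\Theta$. If
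\[
|\Omega_{t_-}|\leq\Theta-\nu<|\Omega_{t_+}|,
\]
then $W(v)\geq W(\ph)$.
\end{lemma}

\begin{proof}
Let $t_*=\sup\{t:|\Omega_t|\leq\Theta-\nu\}$. By left continuity $|\Omega_{t_*}|\leq\Theta-\nu$, so $t_-\leq t_*<t_+$. The function $\tilde v=v+\ph_{t_*}-\ph$ equals $v$ on $\{\zeta=0\}$ and $\ph_{t_*}$ on $\{\zeta>0\}$. Thus $\tilde v\in\cA$ and $|\{\tilde v>0\}|=\nu+|\Omega_{t_*}|\leq\Theta$. By \eqref{e:FK} and $q(\ph)=0$,
\[
0\leq q(\tilde v)=q(v)+q(\ph_{t_*}).
\]
For $t_*<t\leq t_+$ the hypothesis gives $q(\ph_t)\leq\Theta-|\Omega_t|<\nu$. Letting $t\downarrow t_*$ we get $q(\ph_{t_*})\leq\nu$. Hence $W(v)-W(\ph)=q(v)+\nu\geq0$.
\end{proof}

\subsection{A criterion for minimality}

\begin{theorem}\label{t:criterion}
Suppose that $Y$ has an $n^2/4$-cover by $G$-invariant sets whose $1/n$-neighborhoods have normalized measure at most $1/(8n)$. Then $u=r\ph$ is a minimizer.
\end{theorem}

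\begin{proof}
Let $U$ be a member of the cover, $a=1/(8n)$, and $\zeta=\min(1,n\dist(\cdot,U))$. For every set $A$ with $|A|\geq\frac12-a$,
\begin{equation}\label{e:cap}
\int_Y|\nabla\zeta|^2\leq\frac n8<m\Big(\frac12-2a\Big)\leq m\int_A\zeta^2.
\end{equation}
In particular $q(\zeta)<0$, so $|\{\zeta>0\}|>\Theta$ by \eqref{e:FK}. Consequently
\begin{align*}
\lim_{t\to+\infty}|\Omega_t|&=|\{\zeta>0\}|+|\Omega\cap\{\zeta=0\}|>\Theta+|\Omega\cap U|,\\
\lim_{t\to-\infty}|\Omega_t|&=|\Omega\cap\{\zeta=0\}|\leq a<\Theta-a.
\end{align*}
Choose $t_+$ with $|\Omega_{t_+}|>\Theta+|\Omega\cap U|$, and let $t_-$ be the largest $t$ with $|\Omega_t|\leq\Theta-a$. For $t>t_-$ we have $|\Omega\cap\Omega_t|>\Theta-a\geq\frac12-a$. So $W(\ph_t)\leq W(\ph)$ by Lemma \ref{l:deform} and \eqref{e:cap}.

If $v\in\cA$ equals $\ph$ outside $U$, its change of volume satisfies $-|\Omega\cap U|\leq\nu\leq a$. Lemma \ref{l:exchange} gives $W(v)\geq W(\ph)$. By Lemma \ref{l:slice}, $u$ minimizes $J$ among $G$-invariant competitors.

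Finally, let $w$ minimize $J(\cdot,\cC_R)$ among all functions with the boundary values of $u$. Each $w\circ\gamma$, $\gamma\in G$, is also a minimizer. So is their maximum, because
\[
J(\max(w_1,w_2))+J(\min(w_1,w_2))=J(w_1)+J(w_2).
\]
This maximum is $G$-invariant, and hence $J(u,\cC_R)\leq J(w,\cC_R)$.
\end{proof}

\subsection{Cones of exponentially small density}

\begin{theorem}\label{t:large}
Let $n\geq20$. If $\vartheta(\cC)\geq b_n\,\#G$, then $u=r\ph$ is a minimizer.
\end{theorem}

\begin{proof}
Let $\rho=\pi/4+\pi/\sqrt m$, so that $\rho+1/n<\pi/2$. Let $\lambda$ be the first Dirichlet eigenvalue of a cap of radius $\rho$ in $S^m$. We claim that $\lambda<n^2/4$. Put $p=(n-2)/2$. For a radial function $F(t)\sin^{-p}t$ supported in $[\pi/4,\rho]$, the Rayleigh quotient is
\[
\frac{\int F'^2+\big(p(p-1)\cot^2t-p\big)F^2\,dt}{\int F^2\,dt}.
\]
With $F(t)=\sin(\sqrt m\,(t-\pi/4))$ this is less than $m+p^2=n^2/4$.

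Let $f$ be the radial profile of the first eigenfunction of the cap, extended by zero. The proof of Cheng's comparison theorem \cite{Ch} gives
\[
\int_Yf'(d(x,y))^2\,dy\leq\lambda\int_Yf(d(x,y))^2\,dy\qquad\text{for all }x\in Y.
\]
Replace $f$ by a nonnegative $C^1$ function, close to it in $H^1$ and supported in $[0,\rho]$. Then replace the integrals by Riemann sums with nodes $y_j$ and weights $a_j$. Both approximations are uniform in $x$. Since $\lambda<n^2/4$, the functions $g_j=\sqrt{a_j}\,f(d(\cdot,y_j))$ show that the balls $B_\rho(y_j)$ form an $n^2/4$-cover.

A cap of radius $\alpha\leq\pi/2$ in $S^m$ has normalized measure at most $\sin^m\alpha$. By Bishop's inequality, the $1/n$-neighborhood of $GB_\rho(y_j)$ has normalized measure at most
\[
\frac{\#G\,\sin^m(\rho+1/n)}{\vartheta(\cC)}\leq\frac1{8n}.
\]
Theorem \ref{t:criterion} applies.
\end{proof}

Since $b_n<1$ for $n\geq80$, this proves Theorem \ref{t:main} in those dimensions.

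\begin{proof}[Proof of Corollary \ref{c:groups}]
Apply Theorem \ref{t:large} with $Y=S^{n-1}$. A homogeneous minimizer that is regular at the origin has the form $(x\cdot e)^+$, and this is $G$-invariant only if $G$ fixes $e$. The translations that preserve $u$ form a proper $G$-invariant subspace, which is trivial if $G$ is irreducible.
\end{proof}

\subsection{Proof of Theorem \ref{t:convex}}

Let $Y\subset S^n$ be a smooth convex hypersurface and $\delta=\vartheta(\cC)^{1/m}\leq1$. Put
\[
k=\lceil7+2\log_2n\rceil,\qquad\ell=\frac{\pi\sqrt k}{n}.
\]
It is enough to show that $u$ is a minimizer when $\delta\geq12\pi\sqrt{k/n}=12\ell\sqrt n$. This assumption forces $k\leq m$. We cover $Y$ by the preimages of small cubes under a random linear map.

For $x\in Y$, the set $\{x'\in Y:|x-x'|\leq\delta/2\}$ lies on the boundary of a convex subset of a cap of $S^n$ of radius $\alpha<\pi/2$, where $\sin\alpha\leq\delta/2$. By Crofton's formula its area is at most that of the boundary of the cap. So its normalized measure is at most $2^{-m}$.

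Choose $e_1,\dots,e_k$ independently and uniformly in $S^n$. For $\xi\in\R^{n+1}\setminus\{0\}$, the probability that $|e_i\cdot\xi|\leq t$ is at most $t\sqrt n/|\xi|$. Hence the set
\[
P=\big\{(x,x')\in Y\times Y:\ |e_i\cdot(x-x')|\leq3\ell\text{ for }i=1,\dots,k\big\}
\]
has expected measure at most
\[
2^{-m}+\big(6\ell\sqrt n/\delta\big)^k\leq2^{1-k}\leq\frac1{64n^2}.
\]
Fix $e_1,\dots,e_k$ with $|P|\leq1/(64n^2)$.

Let $c(t)=\cos(\pi t/2)$ for $|t|\leq1$ and $c(t)=0$ otherwise. Summing over integer translates, we have $\sum c^2=1$, $\sum cc'=0$ and $\sum c'^2=\pi^2/4$. For $j\in\Z^k$ define
\[
g_j(x)=\prod_{i=1}^kc\Big(\frac{e_i\cdot x}{\ell}-j_i\Big),\qquad x\in Y.
\]
Only finitely many $g_j$ are nonzero, $\sum g_j^2=1$, and $\sum|\nabla g_j|^2\leq k\pi^2/(4\ell^2)=n^2/4$.

Let $U'$ be the $1/n$-neighborhood of $\{g_j>0\}$. Since $2\ell+2/n\leq3\ell$, we have $U'\times U'\subset P$. Therefore $|U'|\leq1/(8n)$, and Theorem \ref{t:criterion} applies.\qed

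\begin{remark}\label{r:sharp}
The classical stability argument shows that the order $1/\sqrt n$ cannot be improved. Let $Y$ be a round sphere of radius $\delta$, and suppose that the vertex lies on a minimizing free boundary. A blow-up gives a nonzero homogeneous minimizer $w=rv$ \cite[Appendix A]{CZZ}. Test its stability inequality \cite{CJK,A} with $|\nabla w|\xi(r)$, which is allowed because the singular set has zero capacity. Bochner's formula yields
\[
\int\Ric_\cC(\nabla w,\nabla w)\,\xi^2\leq\int|\nabla w|^2\,\xi'^2.
\]
Here $\Ric_\cC(\nabla w,\nabla w)=(n-2)(\delta^{-2}-1)|\nabla v|^2/r^2$ and $\int_Y|\nabla v|^2=m\int_Yv^2$. The optimality of Hardy's constant $(n-2)^2/4$ gives
\[
\delta^{-2}-1\leq\frac{n(n-2)}{4(n-1)}<\frac n4.
\]
So the vertex is avoided when $\delta\leq2/\sqrt{n+4}$.
\end{remark}

\section{The vertex and the free boundary: Case of density close to one}\label{s:near}

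We now fix any $n\geq3$ and take $G$ trivial. Let $Y_k$ be smooth links whose densities tend to $1$, and let $z_k,\ph_k,\Omega_k,\Theta_k,u_k$ be the corresponding objects from Section \ref{s:prelim}. To prove Theorem \ref{t:main} it suffices to show that, for any such sequence, $u_k$ is a minimizer for some $k$. We pass to subsequences freely, and often omit the index $k$.

By Colding's theorem \cite{Co} and \cite{CC}, $Y_k\to S^m$ in the measured Gromov--Hausdorff sense. Choose points $p_1,\dots,p_n\in Y_k$ converging to the standard basis of $\R^n$, and let $f_i=\cos d(\cdot,p_i)$. Then $f_i\to x_i$ uniformly, and $|\nabla f_i|^2=1-f_i^2$ almost everywhere. In particular, for $\tau\in(0,1)$,
\begin{equation}\label{e:unstable}
q\big((\tau\pm f_i)^+\big)\longrightarrow q_{S^m}\big((\tau\pm x_i)^+\big)=-m\tau\int_{S^m}(\tau\pm x_i)^+<0.
\end{equation}

We will cover $Y_k$ by sets slightly smaller than hemispheres. In those sets we prove minimality only against nearby competitors, and a compactness argument then removes this restriction.

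\subsection{The limit of the candidates}

\begin{lemma}\label{l:limit}
$\Theta_k\to1/2$ and, after a rotation of $S^m$, $\ph_k\to x_n^+$ uniformly.
\end{lemma}

\begin{proof}
By \eqref{e:unstable}, $\limsup\Theta_k\leq|\{x_1>-\tau\}|$ for every $\tau$. So $\Theta_k\to1/2$.

By Proposition \ref{p:candidate}(2), $\arcsin\ph_k$ is 1-Lipschitz. Thus $\ph_k\to\ph_\infty$ uniformly, $\arcsin\ph_\infty$ is 1-Lipschitz, and $|\{\ph_\infty=0\}|\geq1/2$. The isoperimetric inequality on $S^m$ gives
\begin{equation}\label{e:distribution}
|\{\ph_\infty>s\}|\leq|\{x_n>s\}|\qquad\text{for }0<s<1.
\end{equation}

On the other hand, $\{z_k>-t\}$ contains the $t$-neighborhood of $\Omega_k$. By the L\'evy--Gromov inequality \cite{Gr}, its measure is at least $|\{x_n>-\sin t\}|$ for small $t$. Using \eqref{e:flux} and letting first $k\to\infty$ and then $t\to0$, we obtain
\[
m\int\ph_\infty\geq\frac{\vol(S^{m-1})}{\vol(S^m)}=m\int x_n^+.
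\]
So equality holds in \eqref{e:distribution} for almost every $s$. Hence $\ph_\infty$ takes the value $1$ at some point, which we call $e_n$. The Lipschitz bound on $\arcsin\ph_\infty$ gives $\ph_\infty\geq x_n^+$, and the two functions have the same integral.
\end{proof}

We choose the $f_i$ according to these rotated coordinates. The lemma implies that $|\Omega_k\triangle\{f_n>0\}|\to0$. Together with \eqref{e:flux}, it also implies that
\begin{equation}\label{e:strip}
\limsup_{k\to\infty}|\{|z_k|\leq t\}|\leq C(n)\,t\qquad\text{for }t>0.
\end{equation}

\subsection{Competitors close to the candidate}

\begin{lemma}\label{l:tube}
There are $\eta\in(0,1)$ and $c_0>0$ with the following property for all large $k$. If $w\geq0$, $w-u\in H_0^1(\cC_R)$ for some $R$, and $|w-u|\leq\eta r$, then
\[
J(w,\cC_R)-J(u,\cC_R)\geq c_0\int_\cC\frac{(w-u)^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Let $g_i^\pm=(\pm f_i-\tau)^+$ and $U_i^\pm=\{g_i^\pm>0\}$. Uniformly on $Y_k$,
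\[
\sum|\nabla g_i^\pm|^2\leq\sum_i(1-f_i^2)=m+o(1),\qquad\Big(\sum(g_i^\pm)^2\Big)^{1/2}\geq1-\tau\sqrt n-o(1).
\]
Since $n\geq3$ we have $m<n^2/4$; this strict inequality fails for $n=2$. We can therefore fix $\tau>0$ and $\Lambda<n^2/4$ such that the $U_i^\pm$ form a $\Lambda$-cover for large $k$. By Lemma \ref{l:slice} it remains to prove that $W(v)\geq W(\ph)$ whenever $v\in\cA$, $|v-\ph|\leq\eta$, and $v=\ph$ outside one of the sets $U_i^\pm$.

For $U_n^+$ this is immediate. There $\ph>\tau/2$ for large $k$. If $\eta<\tau/2$ then $\{v>0\}=\Omega$, and \eqref{e:FK} applies.

For any other $U_i^\pm$ we use Lemma \ref{l:exchange} with $\zeta=(\tau\mp f_i)^+$. This function vanishes in $U_i^\pm$, satisfies $\zeta\leq2$ and $|\nabla\zeta|\leq1$, and converges to $\zeta_\infty=(\tau\mp x_i)^+$. We have
\[
\int_\Omega|\nabla\zeta|^2-m\zeta^2\longrightarrow\int_{\{x_n>0\}}|\nabla\zeta_\infty|^2-m\zeta_\infty^2<0.
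\]
Indeed, for $i<n$ the limit is half of the one in \eqref{e:unstable}. For $U_n^-$ it is less than $\int_{\{x_n>0\}}|\nabla x_n|^2-mx_n^2=0$. Since $\Omega_t\triangle\Omega\subset\{|z|\leq2|t|\}$, Lemma \ref{l:deform} and \eqref{e:strip} give $t_0>0$ such that, for large $k$,
\[
W(\ph_t)\leq W(\ph)\qquad\text{for }|t|\leq t_0.
\]

We may assume that $z_k\to z_\infty$ uniformly, where $z_\infty=x_n$ on $\{x_n\geq0\}$. The function $\zeta_\infty$ is positive somewhere on the equator. So the open set $\{z_\infty+t_0\zeta_\infty>0\}$ has measure greater than $1/2$, and $\{0<x_n<t_0\zeta_\infty\}$ has positive measure. Thus there is $c_1>0$ such that, for large $k$,
\[
|\Omega_{-t_0}|\leq\Theta-c_1,\qquad|\Omega_{t_0}|\geq\Theta+c_1.
\]

Suppose now that $W(v)<W(\ph)$. Let $h=v-\ph$ and $\nu=|\{v>0\}|-\Theta$. Then $\nu\geq-|\{0<z\leq\eta\}|$. Testing $\Delta\ph+m\ph\geq0$ with $\eta-h\geq0$ gives $q(\ph,h)\geq-m\eta$, so
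\[
0>W(v)-W(\ph)=q(h)+2q(\ph,h)+\nu\geq-3m\eta+\nu.
\]
By \eqref{e:strip}, $|\nu|<c_1$ if $\eta$ is small and $k$ is large. Lemma \ref{l:exchange} then gives $W(v)\geq W(\ph)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Suppose that no $u_k$ is a minimizer. Then there are radii $R_k$ and minimizers $w_k$ in $\cC_{R_k}$, with the boundary values of $u_k$, such that $J(w_k,\cC_{R_k})<J(u_k,\cC_{R_k})$. Let $h_k=w_k-u_k$, extended by zero. By Lemma \ref{l:tube} the bounded set $\{|h_k|>\eta r\}$ has positive measure. After a dilation, the essential supremum of $r$ on this set is $1$. Then $R_k\geq1$ and
\begin{equation}\label{e:normalize}
|h_k|\leq\eta r\ \text{ for }r\geq1,\qquad\|h_k\|_{L^\infty(\cC_1\setminus\cC_{1/2})}\geq\eta/2.
\end{equation}
Since $w_k$ is subharmonic in $\cC_1$, we also have $|h_k|\leq2$ there.

\medskip
\emph{Uniform estimates.}
Let $\xi$ be a Lipschitz cutoff with values in $[0,1]$, let $l\geq0$, and let $p=(\pm h_k-l)^+$. The function $w_k\mp\xi^2p$ lies between $w_k$ and $u_k$. It is an admissible competitor even when the support of $\xi$ crosses $\partial\cC_{R_k}$. Minimality, $|\nabla u_k|\leq1$ and Young's inequality give
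\[
\int\xi^2|\nabla p|^2\leq C\int p^2|\nabla\xi|^2+C\,|\{p>0\}\cap\{\xi>0\}|.
\]
Hence $h_k$ is bounded in $H^1_{loc}$. The cones have nonnegative Ricci curvature and density bounded below, so their Sobolev constants are uniformly bounded. De Giorgi's iteration \cite[Chapter 7]{Gi} therefore yields
\begin{equation}\label{e:degiorgi}
\|h_k\|_{L^\infty(B_\rho(x))}\leq C\rho^{-n/2}\|h_k\|_{L^2(B_{2\rho}(x))}+C\rho
\end{equation}
for $x\in\cC_1\setminus\cC_{1/2}$ and $\rho\leq1/8$.

Next let $\tilde w_k=u_k+\min(1,(r-1)^+)h_k$. It satisfies $|\tilde w_k-u_k|\leq\eta r$ everywhere. It agrees with $w_k$ outside $\cC_2$, and its energy in $\cC_2$ is bounded. So its energy exceeds that of $u_k$ by at most a constant, and Lemma \ref{l:tube} gives
\begin{equation}\label{e:hardybound}
\int_{\{r>2\}}\frac{h_k^2}{r^2}\leq C.
\end{equation}

\emph{The limit.}
The cones converge to $\R^n$, and we may assume that $R_k\to R\in[1,\infty]$. By Rellich's theorem along converging spaces \cite{AH}, $h_k$ converges strongly in $L^2_{loc}$ to some $h\in H^1_{loc}(\R^n)$. By Theorem \ref{t:compact}, $w=x_n^++h$ minimizes $J$ in $B_{R'}$ for every $R'<R$. We claim that $h=0$.

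If $R<\infty$, then $h$ vanishes outside $B_R$, so $h\in H_0^1(B_R)$. Compare $w$ with $x_n^++(1-\xi)h$, where $\xi$ is a standard cutoff equal to $1$ in $B_{R-2\e}$ and supported in $B_{R-\e}$. Letting $\e\to0$ we obtain
\[
0\geq J(w,B_R)-J(x_n^+,B_R)=\int_{B_R\cap\{w>0\}}|\nabla w-e_n|^2,
\]
where the identity uses $\int\partial_nh=0$. Thus $\partial_1h=0$, and so $h=0$.

If $R=\infty$, then \eqref{e:hardybound} shows that the minimizers $\rho^{-1}w(\rho\,\cdot)$ converge to $x_n^+$ as $\rho\to\infty$, in $L^2_{loc}$ and hence locally uniformly. Apply the $C^{1,\alpha}$ estimate for flat free boundaries \cite{AC,V} at these scales. It follows that $w=(x_n+c)^+$ for a constant $c$. Then \eqref{e:hardybound} forces $c=0$.

In both cases $h_k\to0$ in $L^2_{loc}$. Taking $\rho$ small in \eqref{e:degiorgi} and letting $k\to\infty$ contradicts \eqref{e:normalize}. Together with Section \ref{ss:smooth} and Theorem \ref{t:large}, this proves Theorem \ref{t:main}.\qed

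\section{Appendix}

We prove Proposition \ref{p:candidate} by a semilinear approximation. Constants in this section may depend on $Y$ and $G$. Let $F(t)=(1-e^{-|t|})^2$. For $t>0$ we have $0<F'(t)\leq\min(1,2t)$, and $F'(t)/t$ is strictly decreasing.

\subsection{The approximate problem}

Fix $v_0\in\cA$ with
\[
\int v_0^2=1,\qquad\int|\nabla v_0|^2<m,\qquad V:=|\{v_0>0\}|\leq\frac{1+\Theta}2.
\]
For small $\e>0$, let $v$ minimize $\int|\nabla v|^2$ among $G$-invariant functions with
\[
\int v^2=1,\qquad\int F(v/\e)\leq V.
\]
The function $v_0$ is admissible, and we may take $v\geq0$. Since $F(1/\e)>V$, the function $v$ is not constant. It follows that $v$ and $F'(v/\e)$ are linearly independent, because otherwise $v$ would take only one positive value. So there are multipliers $\lambda\in\R$ and $\kappa\geq0$ with
\begin{equation}\label{e:EL}
\Delta v+\lambda v=\frac{\kappa^2}{2\e}F'(v/\e).
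\end{equation}
This holds against invariant test functions, and hence against all test functions by averaging. By the strong maximum principle $v$ is positive, and so it is smooth. A positive eigenfunction is constant, so $\kappa>0$. Integrating \eqref{e:EL} shows that $\lambda>0$ and
\begin{equation}\label{e:mass}
\kappa^2\int F'(v/\e)=2\e\lambda\int v\leq2\e\lambda.
\end{equation}

By the Sobolev inequality, $|\{v>1/2\}|\geq c$. On this set $F(v/\e)$ is close to $1$, whereas its mean is at most $(1+\Theta)/2<1$. The $L^1$ Poincar\'e inequality gives
\begin{equation}\label{e:poincare}
c\leq\frac1\e\int F'(v/\e)|\nabla v|.
\end{equation}
By the Cauchy--Schwarz inequality $\int F'(v/\e)\geq c\e^2$, so $\kappa^2\leq C\lambda/\e$ by \eqref{e:mass}. Multiply \eqref{e:EL} by $v$ and split the integral at $v=\sqrt\e$. This gives
\[
0\leq\lambda-\int|\nabla v|^2=\frac{\kappa^2}{2\e}\int vF'(v/\e)\leq\lambda\Big(\sqrt\e+\frac C\e\sup_{t\geq\e^{-1/2}}tF'(t)\Big).
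\]
The last factor tends to zero with $\e$. Hence $\lambda<m$ when $\e$ is small, depending on $v_0$.

\subsection{Gradient estimate}

Put $\phi=v/\kappa$, $\eta=\e/\kappa$ and $f(t)=F'(t/\eta)/(2\eta)$, so that $\Delta\phi=f(\phi)-\lambda\phi$. The next lemma is a variant of Modica's estimate \cite{Mo}.

\begin{lemma}\label{l:modica}
If $a=\lambda/m\leq1$, then $|\nabla\phi|^2+a\phi^2\leq F(\phi/\eta)$.
\end{lemma}

\begin{proof}
Let $P=|\nabla\phi|^2+a\phi^2-F(\phi/\eta)$ and $b=f(\phi)-a\phi$. By Bochner's formula,
\[
\tfrac12\Delta P\geq|D^2\phi|^2+(m-1)(1-a)|\nabla\phi|^2-b\,\Delta\phi\geq|D^2\phi|^2-b\,\Delta\phi.
\]
Consider a maximum point of $P$. If $\nabla\phi\neq0$ there, then $\nabla P=0$ says that $b$ is an eigenvalue of $D^2\phi$. The other $m-1$ eigenvalues add up to $\Delta\phi-b=-(m-1)a\phi$. Therefore
\[
\tfrac12\Delta P\geq b^2+(m-1)a^2\phi^2-b\,\Delta\phi=(m-1)a\phi f(\phi)>0,
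\]
which is impossible. So $\nabla\phi=0$ at this point. Using $|D^2\phi|^2\geq(\Delta\phi)^2/m$ we get
\[
0\geq\tfrac12\Delta P\geq\Big(1-\frac1m\Big)f(\phi)\big(\lambda\phi-f(\phi)\big),
\]
that is, $f(\phi)\geq\lambda\phi$. Since $f(t)/t$ is decreasing,
\[
F(\phi/\eta)=2\int_0^\phi f\geq\phi f(\phi)\geq\lambda\phi^2\geq a\phi^2.
\]
Thus $\max P\leq0$.
\end{proof}

In particular $|\nabla v|\leq\kappa$. Inserting this in \eqref{e:poincare} and using \eqref{e:mass}, we find
\begin{equation}\label{e:kappa}
\int|\nabla v|^2\leq\kappa^2\leq C.
\end{equation}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{p:candidate}]
Choose a sequence of functions $v_0$ with $V_j\to\Theta$, and choose $\e_j\to0$ so that $\lambda_j<m$. A weak $H^1$ limit of the $v_j$ has $L^2$ norm one. By Fatou's lemma its positivity set has measure at most $\Theta$, so its Dirichlet energy is at least $m$ by \eqref{e:FK}. Hence $\int|\nabla v_j|^2\to m$ and $\lambda_j\to m$. By \eqref{e:kappa}, $\kappa_j$ stays between two positive constants. Thus $\eta_j\to0$ and $c\leq\max\phi_j\leq C$.

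Define $z_j$ and $p_j$ by
\[
\phi_j=\eta_j\log\big(1+e^{z_j/\eta_j}\big),\qquad p_j=1-e^{-\phi_j/\eta_j}=\frac1{1+e^{-z_j/\eta_j}}.
\]
Then $\nabla\phi_j=p_j\nabla z_j$ and $F(\phi_j/\eta_j)=p_j^2$, so $|\nabla z_j|\leq1$ by Lemma \ref{l:modica}. The equation for $\phi_j$ becomes
\begin{equation}\label{e:z}
\Delta z_j+\lambda_j\frac{\phi_j}{p_j}=\frac{1-p_j}{\eta_j}\big(1-|\nabla z_j|^2\big)\geq0.
\end{equation}
We also have $0\leq\phi_j-z_j^+\leq\eta_j$ and $0\leq\phi_j/p_j-\phi_j\leq\eta_j$.

Along a subsequence, $z_j$ converges uniformly to a $G$-invariant 1-Lipschitz function $z$. Both $\phi_j$ and $\phi_j/p_j$ converge uniformly to $\ph=z^+\not\equiv0$. Property (3) follows from \eqref{e:EL} and \eqref{e:z}. The right hand side of \eqref{e:z} tends to zero locally uniformly in $\{z>0\}$. Together with Lemma \ref{l:modica}, this gives (2).

Integrating \eqref{e:z} shows that $\Delta z_j$ is bounded in $L^1$ and that
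\[
\int(1-p_j)\big(1-|\nabla z_j|^2\big)\leq C\eta_j.
\]
The first fact gives $\int|\nabla(z_i-z_j)|^2\leq C\|z_i-z_j\|_\infty\to0$. Along a further subsequence we therefore have $\nabla z_j\to\nabla z$ and $(1-p_j)(1-|\nabla z_j|^2)\to0$ almost everywhere.

On $\{z<0\}$ we have $p_j\to0$, so $|\nabla z|=1$ almost everywhere there. On $\{z=0\}$ we have $\nabla z=0$ almost everywhere, so $p_j\to1$ almost everywhere there. Clearly $p_j\to1$ on $\{z>0\}$. Consequently
\[
|\{z\geq0\}|\leq\liminf\int p_j^2\leq\Theta.
\]

Properties (1) and (4) now follow once we show that $|\Omega|\geq\Theta$. Suppose that $|\Omega|<\Theta$. The nonnegative measure $\Delta\ph+m\ph$ has total mass $m\int\ph>0$. By a partition of unity there is a smooth $\psi\in\cA$ with $q(\ph,\psi)<0$ and $|\{\psi>0\}|<\Theta-|\Omega|$. For small $t>0$ we then have $q(\ph+t\psi)<0$, which contradicts \eqref{e:FK}.
\end{proof}

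\end{document}
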